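# Exact phase diagram of the spin reorientation transition in ultra-thin films with weak anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical Heisenberg film with dipole interaction and layer dependent uniaxial anisotropy is studied in a magnetic field of arbitrary direction. For any number of layers, its free energy is determined rigorously in the limit where these couplings are small compared with the exchange. No mean field approximation is made. In a perpendicular field, in-plane order appears on heating and disappears again at a higher temperature. The boundary of this reentrant phase is $B_c\propto(T-T_r)(T_c-T)^2$, with all constants given explicitly.

## 1 Introduction

In a ferromagnetic film of a few atomic layers, the surface anisotropy can nearly cancel the shape anisotropy. Heating may then turn the magnetization from the film normal into the plane [1]. This is the spin reorientation transition (SRT).

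The effect of a field on the SRT was first treated phenomenologically [2]. Hucht and Usadel [3] solved the mean field equations of a bilayer for one set of parameters. They found that the magnetization transverse to the field can still order, and that this order is reentrant in a perpendicular field. Later studies used Green function decouplings [4] and simulations [5].

Mean field theory misses the long spin waves that dominate in two dimensions. Polyakov's renormalization group [6] includes them, and Pescia and Pokrovsky applied it to the SRT [7]. Levanyuk and García disputed their treatment of the dipole interaction [8]. Subsequent zero-field calculations [9], most recently Pescia's for a continuum slab [10], support a fluctuation induced SRT. These calculations are perturbative, and [10] ends with a mean field step. Recent rigorous work concerns short range models in zero field: the massive phase of the isotropic model [11], its stability under weak anisotropy [12], and the easy-plane Kosterlitz–Thouless phase [13].

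Here we prove an asymptotically exact equation of state for the Hamiltonian of [3], including the field and the full dipole interaction.

## 2 The model

Unit spins occupy $L$ layers of a simple cubic lattice, and

$$
\mathcal H=-J\sum_{\rm bonds}s_i\cdot s_j-\sum_iD_{\lambda_i}(s_i^z)^2-\sum_iB\cdot s_i+\frac\omega2\sum_{i\ne j}s_i\cdot W_{ij}s_j. \tag{1}
$$

Here $W_{ij}=r_{ij}^{-3}(1-3\hat r_{ij}\otimes\hat r_{ij})$, and $\lambda_i$ is the layer of site $i$. We set $k_B=1$.

Let $\mathcal R_{ij}$ be the resistance between $i$ and $j$ when each bond of the film is a unit resistor. For $i$ in layer $\lambda$ define

$$
a_\lambda=\frac34\sum_jW^{zz}_{ij},\qquad c_\lambda=\frac38\sum_j\mathcal R_{ij}W^{zz}_{ij},
$$

$$
v_\lambda=\frac1L\sum_{l=1}^{L-1}\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\frac{\cos[\pi l(2\lambda-1)/L]}{6-2\cos k_1-2\cos k_2-2\cos(\pi l/L)} .
$$

The shape anisotropy of layer $\lambda$ is $\omega a_\lambda$. The number $v_\lambda$ is the diagonal of the lattice Green function minus its average over layers.

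The units of temperature and energy are

$$
T_c=\frac{4\pi LJ}{\ln(J/\omega)},\qquad \epsilon=\frac{\omega T_c}{J}.
$$

After the thermodynamic limit we let $\omega/J\to0$ with $D_\lambda/\omega\to d_\lambda$, keeping fixed

$$
\tau=\frac T{T_c}>0,\qquad b=\frac B\epsilon,\qquad \kappa=\frac1{L\epsilon}\sum_\lambda(D_\lambda-\omega a_\lambda). \tag{2}
$$

Thus the two anisotropies nearly cancel, as they do near an SRT.

## 3 Results

Let $\mathcal F$ be the free energy per spin. Let $\mathcal F_0$ be that of the exchange term alone, minus $\sum_\lambda D_\lambda/3L$.

**Theorem.** *Put*

$$
Z=\max(1-\tau,0),\qquad \sigma=\frac1L\sum_\lambda\big[c_\lambda+3(d_\lambda-a_\lambda)v_\lambda\big].
$$

*For all $L$, $d_\lambda$, $\tau$, $b$ and $\kappa$ as in (2),*

$$
\lim\frac{\mathcal F-\mathcal F_0}{\epsilon}=\min_{|n|=1}\Big\{-(\kappa-\sigma\tau)Z^3\big(n_z^2-\tfrac13\big)-Z\,b\cdot n\Big\}. \tag{3}
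$$

The proof is in the appendices. The powers $Z$ and $Z^3$ are those expected from one-loop renormalization [6,7] and the Callen–Callen law [14].

Since $\mathcal F$ is concave in $b$ and $\kappa$, (3) may be differentiated wherever its right side is differentiable. The magnetization of every translation invariant Gibbs state therefore tends to $m=Zn$ if the minimizer $n$ is unique, and to zero if $\tau\ge1$. We define spontaneous components of $m$ by removing a transverse part of $b$ after the limit (3).

For one and two layers, $v_\lambda=0$ and $\sigma>0$. For $L=1$ every term of $c_1$ is positive. For $L=2$, shorting all other sites gives $\mathcal R_{ij}\ge1/3$, so the intralayer terms of $\sum_j\mathcal R_{ij}W_{ij}^{zz}$ add up to more than 3. The five negative terms have $\mathcal R_{ij}\le1$ and total modulus at most $2+2^{-1/2}$.

Assume now that $\sigma>0$ and that $\tau_r=\kappa/\sigma$ lies in $(0,1)$.

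**Perpendicular field.** Minimizing (3), we find in-plane order precisely for

$$
\tau_r<\tau<1,\qquad |b^z|<b_c=2\sigma(\tau-\tau_r)(1-\tau)^2. \tag{4}
$$

In this phase

$$
m^z=\frac{b^z}{2\sigma(\tau-\tau_r)(1-\tau)},\qquad m^{xy}=(1-\tau)\sqrt{1-(b^z/b_c)^2}.
$$

Outside it, $m^z=Z\operatorname{sgn}b^z$ for $b^z\neq0$. Hence for

$$
0<|b^z|<\tfrac8{27}\,\sigma(1-\tau_r)^3
$$

the film enters the phase once and leaves it once on heating. Both transitions are continuous. The boundary joins $\tau_r$ to $1$ and has its maximum at $\tau=(1+2\tau_r)/3$. It meets the temperature axis tangentially at $T_c$.

**Parallel field.** A spontaneous perpendicular component exists precisely for

$$
\tau<\tau_r,\qquad |b^y|<b_c'=2\sigma(\tau_r-\tau)(1-\tau)^2, \tag{5}
$$

where it equals $(1-\tau)\sqrt{1-(b^y/b_c')^2}$.

**Other cases.** In an oblique field the minimizer is unique for $\tau<1$. In zero field, $\langle(s^z)^2\rangle-\frac13$ jumps at $\tau_r$ from $\frac23Z^3$ to $-\frac13Z^3$, so no canted interval survives the limit. For $L\ge3$, pairing $l$ with $L-l$ shows that $v_1>0$. Either sign of $\sigma$ can then be obtained by redistributing the $D_\lambda$. For $\sigma<0$ the SRT is reversed.

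## 4 Summary

The reentrant transverse order found in mean field theory [3] is an exact property of the Hamiltonian (1) in the weak anisotropy limit. Equations (3)–(5) give the phase diagram for every thickness and field direction. The temperature scale is $J/\ln(J/\omega)$ rather than the mean field scale $J$. The uniaxial and dipolar anisotropies carry the same factor $Z^3$, and the SRT comes from the short distance correction $\sigma\tau$.

The phases are those of the limiting equation of state. The theorem does not decide long range order or critical exponents at fixed $\omega/J$, and it does not resolve stripe domains [9].

## Appendix A: Elimination of the dipole interaction

Put $K=J/T$ and $\beta=LK$, so that $\omega/J=e^{-4\pi\beta\tau}$. All limits are $\beta\to\infty$, and constants do not depend on $\beta$. Between random variables, $o(1)$ means convergence in probability. The first lemma is the leading order of the low temperature expansion, cf. [15].

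**Lemma 1.** *Take translation invariant Gibbs states of (1), or of (7) below. Along a subsequence, $s_i\to n$ and $\sqrt K(s_j-s_i)\to\phi_j-\phi_i$ jointly in law. Given $n$, the field $\phi$ is the Gaussian free field of the film with values in $n^\perp$. The squares of the rescaled differences are uniformly integrable.*

*Proof.* For the weight $\exp[-K\sum(1-s_i\cdot s_j)]$, the pressure per spin is $-\ln K+\text{const}+o(1)$. To see this, divide the film into boxes of side $\lceil\ln K\rceil$. For an upper bound, delete the bonds between boxes. For a lower bound, confine their boundary spins within $K^{-1/2}$ of $\hat z$. Laplace's method gives the same Gaussian determinant per spin in both cases.

The other couplings change the pressure by $o(1)$. By convexity in $K$, the mean of $K\sum(1-s_i\cdot s_j)$ per spin tends to 1. The rescaled gradients are therefore tight, and every limit obeys the Gaussian Gibbs equations. In a box the limit is a Dirichlet free field plus an independent harmonic function. As the box grows, the free field alone accounts for energy 1 per spin. Fatou's lemma then forces the harmonic gradients to vanish and the second moments to converge. ∎

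Let $Q(s)=(s^z)^2-\frac13$ and

$$
V(s)=b\cdot s+(\kappa-\sigma\tau)Q(s). \tag{6}
$$

**Lemma 2.** *Up to $o(\epsilon)$, $\mathcal F+\sum_\lambda D_\lambda/3L$ is the free energy per spin of*

$$
\mathcal H'=-J\sum s_i\cdot s_j-\epsilon\sum V(s_i). \tag{7}
$$

*Proof.* By Bogoliubov's inequality, the difference of the free energies lies between the means of $\mathcal H-\mathcal H'$ per spin in equilibrium states of the two models. We evaluate this mean in either state. Lemma 1 gives

$$
K\,\mathbb E(s_i-s_j)^{\otimes2}=\mathcal R_{ij}\,\mathbb E(1-n\otimes n)+o(1). \tag{8}
$$

To sum (8) against $W_{ij}$ we need a bound at large distance. Gaussian domination [16] states that the pure exchange model on a torus obeys $\mathbb E e^{K\sum h\cdot\nabla s}\le e^{K\sum|h|^2/2}$ for any $h$ on in-plane bonds. By Gaussian linearization, adding $(K/4r^2)\sum_i|s_{i+re_1}-s_i|^2$ to the exponent raises the pressure by at most $Cr^{-2}\ln(1+r)$. Our states have relative entropy $O(\omega/T)$ per spin with respect to that model. The entropy inequality gives

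$$
K\,\mathbb E|s_{i+re_1}-s_i|^2\le C\ln(1+r)+Cr^2\omega/T,
$$

and likewise along $e_2$. This gives dominated convergence for $r_{ij}\le K^2$. Larger distances contribute $O(\omega/K^2)=o(\epsilon)$.

Now use

$$
2s_i\cdot Ws_j=s_i\cdot Ws_i+s_j\cdot Ws_j-(s_i-s_j)\cdot W(s_i-s_j).
$$

The lattice sums of $W$ and $\mathcal RW$ are traceless and uniaxial. So the dipole energy of a spin in layer $\lambda$ is $\omega(a_\lambda+c_\lambda/K)Q_\lambda+o(\epsilon)$, where $Q_\lambda=\mathbb EQ(s_i)$.

It remains to compare the $Q_\lambda$ with their layer average $\bar Q$. The spherical Laplacian of $Q$ is $-6Q$. Integration by parts on the sphere gives

$$
K\sum_{j\sim i}\mathbb E\,\operatorname{grad}Q(s_i)\cdot(s_j-s_i)=6\bar Q+o(1).
$$

Taylor expansion and (8) then yield

$$
\sum_{j\sim i}(Q_{\lambda_j}-Q_{\lambda_i})=-\frac{3\bar Q}K\Big(\sum_{j\sim i}\mathcal R_{ij}-2\Big)+o(1/K).
$$

In terms of the Green function, $\mathcal R_{ij}=G_{ii}+G_{jj}-2G_{ij}$, so the bracket equals $\sum_{j\sim i}(v_{\lambda_j}-v_{\lambda_i})$. Hence $Q_\lambda=\bar Q(1-3v_\lambda/K)+o(1/K)$. As $\omega/K=\epsilon\tau$, the uniaxial and dipole energies add up to $-\sum D_\lambda/3L-\epsilon(\kappa-\sigma\tau)\bar Q+o(\epsilon)$. ∎

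## Appendix B: Reference states and block spins

We need a Gibbs state of (7) that is reflection positive for diagonal mirrors as well as axial ones. Its construction follows [17]. By symmetry take $b^x,b^z\ge0$ and $b^y=0$, and fix all exterior spins to $\hat z$.

Given $u_i=|s_i^z|$, the signs form an Ising ferromagnet whose couplings increase with $u$. The azimuths form an independent XY ferromagnet whose couplings decrease with $u$. By the Griffiths and Ginibre inequalities, the $u_i$-derivative of the logarithmic density of $u$ increases with the other $u_j$, and also when spins are fixed to $\hat z$. Holley's criterion shows that $u$ decreases stochastically with the volume. In a monotone coupling the conditional Ising and XY correlations are monotone too. Thus the infinite volume limit exists and does not depend on the exhaustion.

This *reference state* has all in-plane lattice symmetries. Exhaustion by symmetric domains shows that it is reflection positive for axial mirrors through sites or bonds, and for diagonal mirrors through sites. It is also a limit of infinite strips, in which successive cross sections form a stationary reversible Markov chain.

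From now on $x\in\mathbb Z^2$ labels a column of $L$ spins, and $\nabla_\mu$ is a forward difference. Let $n_0(x)$ and $j_\mu(x)$ be the layer averages of $s_x$ and $s_x\times s_{x+e_\mu}$. For deterministic $h$ and all finite $p$,

$$
\Big\|\sum h\,\nabla_\mu n_0\Big\|_p+\Big\|\sum h\,j_\mu\Big\|_p\le C_p\beta^{-1/2}\|h\|_{\ell^2}. \tag{9}
$$

Indeed, $e^{-K|s-s'|^2/2}$ is a scalar product of Gaussians in $L^2(\mathbb R^3)$, where Euclidean motions act unitarily. Applying a motion to $s'$ in each bond therefore cannot increase the norm of a strip transfer operator. Translations give Gaussian exponential moments for the first sum, and rotations for the second.

Fix $t<1$ and a small $\eta$ dividing $t$. Let $R_0=1$, and let $R_k$ be powers of 3 with $\ln R_k=2\pi\beta k\eta+O(1)$. At step $k$, write $\langle\cdot\rangle$ for the average over the square of side $R_{k+1}$ centred at $x$. Set

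$$
M=\langle n_k\rangle,\qquad\Sigma=\langle n_k\otimes n_k\rangle-M\otimes M,\qquad n_{k+1}=M/|M|,
$$

with a smooth radial cutoff for $|M|<1/2$. Put $\rho_k=1-k\eta$.

**Proposition 3.** *Suppose $t<\tau$ or $V=0$. In the reference state, for $k\eta<t$,*

$$
\Sigma=\frac\eta{\rho_k}(1-n_{k+1}\otimes n_{k+1})+O(\eta^{3/2})+o(1).
$$

Constants multiplying powers of $\eta$ depend only on $t$. Appendix C proves the upper bound and Appendix D the lower bound.

## Appendix C: Upper bound on the fluctuations

A *field of range $R$* is the family of translates $O(x)$ of a uniformly bounded continuous observable. This observable must depend only on columns with $|y|_\infty\le R$ and be invariant under the point group, which acts on positions only. The field is *tame* if, for some $p>2$,

$$
\|O(x)-O(0)\|_p\le C\beta^{-1/2}\qquad(|x|\le R).
$$

A *weight at scale $u$* is a finite product of nonnegative tame fields of ranges at least $u$, evaluated at 0. Translating each factor by a bounded multiple of its range changes a weight by $o(1)$. We call this *moving* the weight. It is allowed against any uniformly integrable variable.

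A real field $O$ has *rate* $\gamma$, a bounded field, if

$$
\frac{\beta}{mm'R^2}\,\mathbb E\,w\Big(\sum_{y=0}^{m'R-1}[O(mR,y)-O(0,y)]\Big)^2\le\mathbb E\,w\gamma(0)+o(1) \tag{10}
$$

for all fixed positive integers $m,m'$ and all weights $w$ at scale $R$.

**Lemma 4.** *Let $O$ be tame of range $R$, and let $u\ge R$. For compactly supported $\psi,\varphi$ of bounded variation put*

$$
X=\frac{\sqrt\beta}u\sum_x\psi(x_1/u)\,\varphi(x_2/u)\,\nabla_1O(x).
$$

*(i) $\|X\|_p\le C$ for some $p>2$, uniformly in $u$.*

*(ii) If $O$ has rate $\gamma$, $u/R\to\infty$ and $w$ is a weight at scale $u$, then $\mathbb EwX^2\le\|\psi\|_2^2\|\varphi\|_2^2\,\mathbb Ew\gamma+o(1)$.*

*(iii) If moreover $R$ and $u=e^{O(\beta)}$ are powers of 3, the empirical variance of $O$ over the centred square of side $u$ obeys*

$$
\mathbb E\,w\operatorname{Var}_uO\le\frac{\ln(u/R)}{2\pi\beta}\,\mathbb Ew\gamma+o(1).
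$$

The proof uses forward and backward martingales [18], martingale projections [19], and axial together with diagonal reflections as in [20].

*Proof. Step 1: summation along $x_1$.* Put

$$
Y(r)=\sqrt\beta\sum_y\varphi(y/u)O(r,y),\qquad \Theta_p=\max_{|r|\le R}\|Y(r)-Y(0)\|_p.
$$

Work first in a wide strip, and let $\tilde Y(r)=\mathbb E[Y(r+R)\mid\text{section }r]$. By reversibility, $Y(r-R)$ gives the same function. The Markov property and Jensen's inequality then give $\|\tilde Y(r)-Y(r)\|_p\le3\Theta_p$.

For $\tilde Y_i=\tilde Y(imR)$, reversibility implies

$$
\tilde Y_{i+1}-\tilde Y_{i-1}=\zeta_i^+-\zeta_i^-,\qquad \zeta_i^\pm=\tilde Y_{i\pm1}-\mathbb E[\tilde Y_{i\pm1}\mid\text{section }imR].
$$

The $\zeta^\pm_i$ are forward and backward martingale differences. By summation by parts,

$$
uX=\tfrac12\sum_i\psi(imR/u)(\zeta_i^+-\zeta_i^-)
$$

up to an error of $L^p$ norm $O(m\Theta_p)$. Burkholder's inequality gives

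$$
\|X\|_p\le C\,\Theta_p/\sqrt{uR}. \tag{11}
$$

Suppose the right side is bounded for some $p>2$. Move $w$ to the left for the forward sum and to the right for the backward sum. The differences are then orthogonal with respect to the weight. For $u/R\to\infty$ this yields

$$
\|\sqrt wX\|_2\le\|\psi\|_2\,\frac{\|\sqrt w\,[Y(mR)-Y(0)]\|_2+C\Theta_2}{\sqrt{umR}}+o(1). \tag{12}
$$

The bounds involve only local observables, so they pass from strips to the reference state.

*Step 2: decay of correlations.* Let

$$
G_r=\max_{|x|\le r}\beta\,\mathbb E[O(x)-O(0)]^2,\qquad S=\sup_{r\ge R}G_r(R/r)^{1/4}.
$$

The number $S$ is finite because $O$ is bounded. For a mirror $\theta$ write $|F|_\theta^2=\mathbb E\,F\,\theta F$. Translation normal to the mirror is a positive contraction for this seminorm [16].

Let $\Delta_dO(x)=\sqrt\beta[O(x+d)-O(x)]$ with $|d|=O(R)$. Take $x$ at distance $r\ge CR$ from the mirror. For normal $d$, the spectral theorem and the inequality $z^l(1-z^{l'})\le(l'/l)(1-z^l)$ on $[0,1]$ give

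$$
|\Delta_dO(x)|_\theta\le C(R/r)G_r^{1/2}.
$$

Two points at distance $r$ are separated by one axial and one diagonal mirror, each at distance of order $r$ from both. Any $d$ is a sum of lattice vectors normal to these two mirrors. Cauchy–Schwarz and tameness therefore bound $|\mathbb E\,\Delta_dO(x)\Delta_{d'}O(0)|$ by $C(R/r)G_{Cr}^{1/2}$ for $|x|=r$.

This also bounds $|\Delta_{d'}O|_\theta^2$ for arbitrary $d'$. A second application of Cauchy–Schwarz gives

$$
|\mathbb E\,\Delta_dO(x)\Delta_{d'}O(0)|\le C(R/r)^{3/2}G_{Cr}^{3/4}\le CS^{3/4}(R/r)^{5/4}. \tag{13}
$$

Summing, $\Theta_2^2\le C(1+S^{3/4})uR$. Apply (11) with $p=2$ in both directions to compare averages over nested triadic squares. This gives $G_r\le C(1+S^{3/4})\ln^2(2+r/R)$. Hence $S\le C(1+S^{3/4})$, so $S\le C$.

*Step 3: summation along $x_2$.* Let $D(y)=\sqrt\beta[O(r,y)-O(0,y)]$ with $|r|\le mR$. Let $\mathbb E_l$ condition on the spins with $x_2\le y-lR$. Reflection positivity and (13) give $\|\mathbb E_lD(y)\|_2\le Cl^{-5/8}$. Interpolation with tameness gives $\|\mathbb E_lD(y)\|_p\le Cl^{-3/5}$ for some $p\in(2,5/2)$.

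For $D_l=(\mathbb E_l-\mathbb E_{l+1})D$, the Burkholder and Hölder inequalities imply

$$
\sum_{l_0\le l<2l_0}\|D_l\|_p\le Cl_0^{\,2/5-1/p}.
$$

So $\sum_{l\ge-1}\|D_l\|_p$ converges uniformly. For fixed $l$ and $y$ in one residue class modulo $R$, the $D_l(y)$ are martingale differences. Therefore $\Theta_p\le C\sqrt{uR}$, which proves (i).

Dropping the terms with $l\ge l_0$ changes $[Y(mR)-Y(0)]/\sqrt{uR}$ by an amount that vanishes uniformly as $l_0\to\infty$. Move $w$ downwards. Truncated variables more than $(l_0+1)R$ apart are then orthogonal with respect to the weight. Cut the sum over $y$ into intervals of length $m'R$ and apply (10) to each. Letting $\beta$, $m'$ and $l_0$ tend to infinity in this order gives

$$
\mathbb E\,w[Y(mR)-Y(0)]^2\le umR\,\big(\|\varphi\|_2^2\,\mathbb Ew\gamma+o(1)\big).
$$

Insert this in (12) and let $m\to\infty$ to obtain (ii).

*Step 4: the isotropic bound.* Pass to a subsequence on which $\mathbb Ew\gamma\to g$ and the weighted second moments of the rescaled gradient converge. By moving $w$, the limit is translation invariant. It is reflection positive because $w=w_+\theta w_++o(1)$, where $w_+$ is a moved square root of $w$.

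By (ii) in both directions and the Bochner–Schwartz theorem, the limit has a spectral density $k_\mu k_\nu\hat G(k)$ with $\hat G\le g/\max(k_1^2,k_2^2)$. For smooth $\varphi$ of mean zero, reflection positivity gives the spectral representation

$$
\int|\hat\varphi(k_2)|^2\hat G(k)\,dk_2=\int\frac{\nu(dE)}{k_1^2+E^2},\qquad\nu\ge0 .
$$

Letting $k_1\to\infty$ and $k_1\to0$ shows that

$$
\int d\nu\le g\int|\hat\varphi|^2,\qquad \int E^{-2}d\nu\le g\int|\hat\varphi|^2k_2^{-2}.
$$

Now $(k_1^2+E^2)^{-1}\le z^2k_1^{-2}+(1-z)^2E^{-2}$ for all real $z$. Localizing $\hat\varphi$ and optimizing $z$ gives $\hat G(k)\le g/|k|^2$.

Finally, decompose $\operatorname{Var}_uO$ over the triadic subdivision of the square. At each scale the term is an average of variances of nine subsquare means. Let $\chi$ be the Fourier transform of the unit square, so that $|\chi(3k)|\le|\chi(k)|$. At scales much larger than $R$, $\beta$ times the weighted mean of this term is asymptotically at most

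$$
g\int\frac{d^2k}{(2\pi)^2}\frac{|\chi(k)|^2-|\chi(3k)|^2}{|k|^2}=\frac{g\ln3}{2\pi}.
$$

The bound is uniform, since it holds along every sequence of such scales. Scales $O(R)$ contribute $O(1/\beta)$. Summation proves (iii). ∎

**Induction.** We claim that $n_k$ is tame, that $|n_k|=1+o(1)$, and that $e\cdot n_k$ has rate $g_k|e\times n_k|^2$ for each constant vector $e$. Here

$$
g_0=1,\qquad g_{k+1}=g_k+g_k^2\eta+C\eta^2,\qquad\text{so that}\qquad g_k=1/\rho_k+O(\eta).
$$

For $k=0$, tameness is (9). The rate follows from Lemma 1, because the layer average of the free field is a planar free field with $L$ times the stiffness. The weight is handled by averaging (10) over a large fixed set of translations and using ergodicity of the Gaussian gradients.

Assume the claim for $k$. By Lemma 4(i), $M$ and $\Sigma$ are tame. Apply (iii) with $w$ the positive part of $\Sigma(e,e)-g_k\eta\langle|e\times n_k|^2\rangle$. This gives

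$$
\Sigma\le g_k\eta\,\big(1-\langle n_k\otimes n_k\rangle\big)+o(1). \tag{14}
$$

Up to $o(1)$, it follows that

$$
1-|M|^2=\operatorname{tr}\Sigma\le2g_k\eta,\qquad\Sigma(M,M)\le C\eta^2,
$$
$$
\langle|n_k-M|^4\rangle=(\operatorname{tr}\Sigma)^2+4\Sigma(M,M)\le C\eta^2. \tag{15}
$$

By (ii) and convexity, $e\cdot M$ has rate $g_k\langle|e\times n_k|^2\rangle$. In (10) we may linearize the map $M\mapsto n_{k+1}$ at $M(0)$, since tameness makes the mean square remainder $o(1/\beta)$. A partition of unity in $M(0)$, absorbed in the weight, makes the derivative nearly constant. This derivative projects on $M^\perp$ and divides by $|M|$. For a unit vector $e\perp M$, (14) and (15) give

$$
\frac{\langle|e\times n_k|^2\rangle}{|M|^2}=\frac{1-\Sigma(e,e)}{1-\operatorname{tr}\Sigma}+o(1)\le1+g_k\eta+C\eta^2+o(1).
$$

This proves the claim for $k+1$.

## Appendix D: Lower bound on the fluctuations

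We use the Mermin–Wagner method [21], with rotations adapted to the configuration in the way correctors are used in homogenization. The aim is

$$
\Sigma(e,e)\ge\frac{\eta\,|M\times e|^2}{\rho_k+\delta_k}-o(1), \tag{16}
$$

where $\delta_0=0$ and $\delta_{k+1}=(1+C\eta)\delta_k+C\eta^{3/2}$. Since $\delta_k=O(\sqrt\eta)$, (14)–(16) imply Proposition 3.

Put $N=\exp(\beta^{1/3})$, and write $F\lesssim F'$ for $F\le\beta^CF'$. A quantity $\lesssim N^{-c}$ with $c>0$ is negligible. So are all terms below that contain $V$, because $(\epsilon/T)e^{4\pi\beta t}$ is exponentially small for $t<\tau$.

### Rotations and their cost

Let $\mathcal L_x=\sum s\times\partial_s$ generate rotations of column $x$. By the definition of the block spins, $|\mathcal L_yn_k(x)|\le CR_k^{-2}$.

To prove (16) at step $m$, we work in the disc $|x|\le R_{m+1}$ and set

$$
A(x)=\frac1{\beta(|x|+NR_m)},\qquad\text{so that}\qquad\beta\sum A^2=O(1).
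$$

Let $f(x)\in\mathbb R^3$ depend smoothly on finitely many spins and vanish for $|x|>R_{m+1}/N+O(1)$. Call $f$ *admissible at level $k\le m$* if:

- $f(x)$ does not depend on the columns within distance $R_k$ of $x$;
- $|f|\lesssim1$, and $\|\nabla f(x)\|_p\le C_pA(x)$ for all finite $p$;
- $|\mathcal L_yf(x)|\lesssim A(x)/|x-y|$;
- for $l\ge1$, $|\nabla^lf(x)|\lesssim A(x)R_k^{1-l}$ and $|\mathcal L_y\nabla^lf(x)|\lesssim A(x)R_k^{1-l}|x-y|^{-2}$.

Let $\mathcal D=\sum_xf(x)\cdot\mathcal L_x$ and $I_f=\mathcal D\mathcal H'/T$. Integration by parts gives $\mathbb E\,\Phi I_f=\mathbb E\,\mathcal D\Phi$ for smooth local $\Phi$. For a field $F(x)$ that may depend on column $x$, it gives the Ward identity

$$
\beta\,\mathbb E\sum j_\mu\cdot\nabla_\mu F=\mathbb E\sum_x\mathcal L_x\cdot F(x)+o(1). \tag{17}
$$

Define the cost, with repeated indices summed, by

$$
\begin{aligned}
\mathcal C_k(f)={}&\beta\,\mathbb E\sum_{x,\mu}\big(\rho_k|n_k\times\nabla_\mu f|^2+\delta_k|\nabla_\mu f|^2\big)\\
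&-\beta\,\mathbb E\sum_{x,\mu}j_\mu\cdot\big(f(x)\times f(x+e_\mu)\big)+\mathbb E\sum_{x,y}\mathcal L_x^af^b(y)\,\mathcal L_y^bf^a(x).
\end{aligned} \tag{18}
$$

For $f$ admissible at level 0,

$$
\mathbb EI_f^2=\mathcal C_0(f)+o(1). \tag{19}
$$

Indeed, two integrations by parts give the last term of (18) plus the second derivative of $\mathcal H'/T$ along the frozen rotations. No commutator remains, because $f(x)$ is independent of column $x$. For an in-plane bond, that derivative is

$$
K\big[(\nabla f\times s_x)\cdot(\nabla f\times s_y)-(f(x)\times f(y))\cdot(s_x\times s_y)\big].
$$

In its first term both spins may be replaced by $n_0$.

**Lemma 5.** *Assume (16) at step $k$, and let $f$ be admissible at level $k+1$. There is a field $c$, vanishing where $\nabla f$ does, such that $f+c$ is admissible at level $k$ and $\mathcal C_k(f+c)\le\mathcal C_{k+1}(f)+o(1)$.*

*Proof.* Write $R=R_{k+1}$. Let $U$ be the compactly supported radial function with $-\Delta U=\varphi_{\rm in}-\varphi_{\rm out}$. Here $\varphi_{\rm in}$ and $\varphi_{\rm out}$ are rescalings of a smooth radial probability density, supported at radii $[NR_k,2NR_k]$ and $[R/2N,R/N]$. Both $U(0)$ and $\sum|\nabla U|^2$ equal $\beta\eta(1+o(1))$. Put

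$$
\zeta(x)=\sum_zU(x-z)n_k(z),\qquad\xi=-\Delta\zeta .
$$

Let $\hat n(x)$ be a smooth average of $n_{k+1}$ over a square of side $R$ centred at $x+5Re_1$. By tameness, $\hat n=n_{k+1}+o(1)$. Choose a smooth tangent vector field $e$ on the sphere with $|e|\le1$, and with $|e|=1$ outside a fraction $\eta$ of its area. Extend it smoothly to $\mathbb R^3$. With $e=e(\hat n(x))$, define

$$
p_\mu=\nabla_\mu f,\qquad\alpha_\mu=\hat n\cdot p_\mu,\qquad c=-2\,e\,\alpha_\nu\,(e\cdot\partial_\nu\zeta).
$$

The pointwise admissibility conditions follow from the product rule, the support of $\partial U$, and $|\partial^lU|\le C|x|^{-l}$. The moment condition follows from $\|\partial\partial\zeta\|_p\le C_p$, which is the Calderón–Zygmund inequality for a bounded stationary field. Note that $|\partial\zeta|\lesssim R/N$.

We use three rules.

*Averaging.* The coefficients $p,\alpha,e$ vary on the scale $R$. A stationary factor of range $O(R/N)$ multiplying them may be averaged on the scale $R/\sqrt N$. Changing the side of a square by a power of $N$ changes the average of a tame field by $O(\beta^{-1/2}\ln N)=o(1)$, by Lemma 4(i). Thus $\xi=n_k-M+o(1)$, and $\xi\otimes\xi$ averages to $\Sigma+o(1)$.

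*Odd factors.* Such a factor may be dropped if it has $L^2$ norm $\lesssim1$ and is odd under a lattice reflection. By reflection positivity, its correlations along the normal are nonpositive beyond twice its range. Its average along a normal segment of length $R/\sqrt N$ therefore has norm $\lesssim N^{-1/4}$. In particular, a tensor with two spatial indices may be replaced by $\frac12\delta_{\mu\nu}$ times its trace.

*Currents.* For a random $h$ supported in our disc,

$$
\Big\|\sum j_\mu h\Big\|_2\le C\sum_x\|\nabla h(x)\|_\infty . \tag{20}
$$

To see this, express $h$ through $\nabla h$ with the planar Green function. Apply (9) to the gradient of the Green function, whose $\ell^2$ norm on the disc is $O(\sqrt\beta)$.

We now treat the three terms of (18).

*Gradient term.* Up to negligible errors, $\nabla_\mu c=e\,q_\mu$ with $q_\mu=-2\alpha_\nu\,e\cdot\partial_\mu\partial_\nu\zeta$. Summation by parts and the first two rules allow the replacements

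$$
q_\mu\to0,\qquad q_\mu q_\mu\to2|\alpha|^2\Sigma(e,e),\qquad\alpha_\mu q_\mu\,(e\cdot\xi)\to|\alpha|^2\Sigma(e,e).
$$

Expand $|n_k\times(p+eq)|^2$ using

$$
n_k\cdot(p+eq)=|M|\alpha+\xi\cdot p+(e\cdot\xi)q+o(A).
$$

The terms containing $\Sigma(e,e)$ add up to $2(|e|^2-|M|)|\alpha|^2\Sigma(e,e)\le C\eta^2|p|^2$. The cubic term is $O(\eta^{3/2})|p|^2$ by (15), and the quartic term is nonpositive. Let $p^\perp$ be the part of $p$ orthogonal to $M$. The average is then at most

$$
|p^\perp|^2-\Sigma(p^\perp_\mu,p^\perp_\mu)+|\alpha|^2\operatorname{tr}\Sigma+C\eta^{3/2}|p|^2 .
$$

By (15) and (16), the first term of $\mathcal C_k(f+c)$ is at most

$$
\beta\,\mathbb E\sum\Big\{\rho_{k+1}|p^\perp|^2+2\eta|\alpha|^2+\big[(1+C\eta)\delta_k+C\eta^{3/2}\big]|p|^2\Big\}+o(1). \tag{21}
$$

*Current term.* With a bar for the mean over the two ends of a bond, this term changes by

$$
-\beta\,\mathbb E\sum j_\mu\cdot\big[\nabla_\mu(f\times c)+c(x)\times c(x+e_\mu)+2\bar c\times p_\mu\big].
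$$

The first part is $o(1)$ by (17). The second is proportional to $e\times\nabla e$. Its gradient is $\lesssim A^2/N$, so it is negligible by (20).

The third part is a slow coefficient times $j_\mu^a\overline{\partial_\nu\zeta^b}$. By (20), the averaging rule holds for this tensor, and its average on the scale $R/N$ has norm $\lesssim1$. Only its spatial trace survives. With $h=\alpha_\nu\,e\times p_\nu$, and using (20) once more, the change is

$$
2\beta\,\mathbb E\sum j_\mu\cdot\nabla_\mu\big[h\,(e\cdot\zeta)\big]+o(1).
$$

Apply (17). The generator $\mathcal L_x$ acts only on $\zeta(x)$, and there only where $U$ is constant. Rotation covariance of $n_k$ gives

$$
2U(0)\,\mathbb E\sum e\cdot(h\times n_k)+o(1)=-2\beta\eta\,\mathbb E\sum|M||e|^2|\alpha|^2+o(1).
$$

Averaged over rigid rotations of the vector field $e$, the factor $|e|^2$ is at least $1-\eta$. For some rotation, this term therefore cancels $2\eta|\alpha|^2$ in (21) up to $C\eta^2|p|^2$.

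*Last term.* The derivative $\mathcal L_yc(x)$ has two parts. The one acting on the slow coefficients lives on $|x-y|>R/2$ and is $\lesssim A(x)(R/N)|x-y|^{-2}$. Its products with itself and with $\mathcal L_xf(y)$ sum to $\lesssim1/N$, by Young's inequality.

The part acting on $\zeta$ lives on $NR_k/2<|x-y|<2R/N$, so it pairs only with itself. That pairing has the form

$$
\sum_{x,z}\alpha_\nu(x)\,\partial_\nu U(x-z)\sum_y e(x)\cdot\big(H_x(y)\cdot\mathcal L_y\big)n_k(z).
$$

Here $H_x(y)$ is parallel to $e(y)$, with $|H_x|\lesssim A/|x-y|$ and $|\nabla H_x|\lesssim A/|x-y|^2$. By covariance, the inner sum is $e(x)\cdot(H_x(z)\times n_k(z))$ with an error $\lesssim A/(N|x-z|)$. The triple product obeys the same bound, since $|e(x)-e(z)|\lesssim1/N$. So the last term of (18) changes by $o(1)$. ∎

### Proof of (16)

Assume (16) at all steps below $k$, and take $m=k$. Fix vectors $e,e'$. Let $w$ be a smooth function of $(M,\Sigma)$ at the point $5R_{k+1}e_1$, and let $\hat M$ be the value of $M$ there.

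With $U$ as above, the field $f=w\,e\,U/U(0)$ is admissible at level $k$. The last two terms of its cost vanish, so

$$
\mathcal C_k(f)\le\eta^{-1}(\rho_k+\delta_k)|e|^2\,\mathbb Ew^2+o(1).
$$

Applying Lemma 5 $k$ times and then (19), we obtain $f'$ with the same bound for $\mathbb EI_{f'}^2$. It equals $we$ on the columns that determine $n_k(0)$, and vanishes on those that determine $w$ and $\hat M$.

For $\Phi=w\,e'\cdot(n_k(0)-\hat M)$, we thus have $\mathbb E\Phi I_{f'}=\mathbb E\,w^2e'\cdot(e\times n_k(0))$. Expand $\mathbb E(\Phi-I_{f'})^2\ge0$ and average over translations, moving $w$. This gives

$$
\mathbb E\,w^2\Big[\Sigma(e',e')-2e\cdot(M\times e')+\frac{\rho_k+\delta_k}\eta|e|^2\Big]\ge-o(1).
$$

Choosing $w$ supported where the bracket is negative shows that the bracket is at least $-o(1)$ in probability. By continuity this holds uniformly for bounded $e,e'$. Optimizing $e$ proves (16). ∎

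## Appendix E: The free energy

By Proposition 3, up to $O(\eta^{3/2})+o(1)$,

$$
\langle n_k\rangle=\frac{\rho_{k+1}}{\rho_k}\,n_{k+1},\qquad
\langle n_k\otimes n_k\rangle-\tfrac13=\Big(\frac{\rho_{k+1}}{\rho_k}\Big)^3\big(n_{k+1}\otimes n_{k+1}-\tfrac13\big).
$$

Let $\Lambda$ be the block of side $R_{t/\eta}$, with $|\Lambda|$ spins. Iteration gives

$$
\frac1{|\Lambda|}\sum_{i\in\Lambda}V(s_i)=V_t(n_{t/\eta})+O(\sqrt\eta)+o(1), \tag{22}
$$

where

$$
V_t(n)=(1-t)\,b\cdot n+(1-t)^3(\kappa-\sigma\tau)Q(n).
$$

This holds in the reference state of (7) for $t<\min(\tau,1)$. It also holds in the reference state of the pure exchange model for all $t<1$.

Let $P(h)$ be the pressure per spin of (7) as a function of $h=\epsilon/T=\tau^{-1}e^{-4\pi\beta\tau}$.

*Upper bound.* Convexity gives $P(h)-P(0)\le h\,\mathbb E_hV$, where the mean includes the average over layers. Use (22), then let $\eta\to0$ and $t\uparrow\min(\tau,1)$. We obtain

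$$
\limsup\frac{P(h)-P(0)}h\le\max V_{\min(\tau,1)} .
$$

*Lower bound.* For $\tau\ge1$, Jensen's inequality gives $P(h)\ge P(0)$, which suffices. For $\tau<1$ choose $t\in(\tau,1)$, so that $h|\Lambda|\to\infty$.

Average the pure exchange reference state over global spin rotations. It remains a reflection positive Gibbs state, and the direction of $n_{t/\eta}$ becomes uniform. Given $\delta>0$ and small $\eta$, the left side of (22) then exceeds $\max V_t-\delta$ with probability bounded away from zero.

By reflection positivity, doubling both sides of $\Lambda$ multiplies $\ln\mathbb E\exp(h\sum_\Lambda V)$ by at least four. Repeated doubling gives

$$
P(h)-P(0)\ge\frac1{|\Lambda|}\ln\mathbb E\,e^{h\sum_\Lambda V}\ge h\big(\max V_t-\delta-o(1)\big).
$$

Let $\delta\to0$ and $t\downarrow\tau$. The two bounds agree, and Lemma 2 yields (3). ∎
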